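\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumitem,hyperref}
\usepackage[left=2cm,right=2cm,top=2.25cm,bottom=2.25cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jb}{\overline{J}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The delay of ignition fronts]{The delay of fronts in integro-differential\\ equations of ignition type}
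\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the fronts of one-dimensional integro-differential equations of ignition type beyond the leading order, in the three regimes determined by the decay $|y|^{-1-2s}$ of the jump kernel. For $s=\frac12$ we find the position up to $o(t)$. The term $t\ln t$ is followed by a delay of order $t\ln\ln t$ or $t\ln\ln\ln t$, according to how the reaction vanishes at its threshold, and then by a linear term. All the coefficients are explicit. For $s<\frac12$ we compute the first correction to a self-similar regime, for both the position and the profile. For every symmetric kernel with a finite first moment we compute the delay behind the travelling wave. It is bounded if and only if the second moment is finite, and it grows like $t^{2-2s}$ for the fractional Laplacian.
\end{abstract}

\maketitle
\tableofcontents

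\section{Introduction}

The Cauchy problem
\begin{equation}\label{ceq}
\begin{cases}
\partial_t u-\D[u]=f(u)&\text{on }\R^+\times\R,\\
u(0,\cdot)=u_0,
\end{cases}
\qquad
\D[\varphi](x)=\int_0^\infty[\varphi(x+y)+\varphi(x-y)-2\varphi(x)]J(y)\dd y,
\end{equation}
describes a flame, or a population, that spreads by jumps with intensity $J$ and grows at rate $f$. We take $f$ of ignition type, so that nothing grows below a threshold $\theta$, and we ask where the front is at large times.

When $\D$ is replaced by the Laplacian, Kanel' \cite{Kanel} proved convergence to a translate of the travelling wave, so the front is at $ct+O(1)$. This absence of delay is a classical difference between ignition and Fisher--KPP reactions. For the latter, Bramson found a logarithmic correction \cite{Bramson}, which persists for thin-tailed kernels \cite{Graham}.

For kernels that decay like $|y|^{-1-2s}$, earlier work concerns the rate of propagation. Travelling waves exist when $J$ has a finite first moment at infinity \cite{MRS,BC}. They do not exist for the fractional Laplacian with $s\le\frac12$ \cite{GH}. For $s<\frac12$, acceleration was studied in \cite{CGZ,BCL}, and Zhang and Zlato\v s \cite{ZZ} proved two-sided bounds of order $t^{1/2s}$. Bouin, Coville and Zhang \cite{BCZ} recently treated general kernels and the critical exponent: up to multiplicative constants, the front is at $t^{1/2s}$, $t\ln t$ or $t$ when $s<\frac12$, $s=\frac12$ or $s>\frac12$.

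This paper determines the counterpart of Bramson's correction in these three regimes. The following hypotheses are in force throughout.

\begin{hypothesis}\label{hJ}
The kernel $J\ge0$ is even and measurable, and $0<\int_\R\min\{1,y^2\}J(y)\dd y<\infty$.
\end{hypothesis}

\begin{hypothesis}\label{hf}
The function $f$ is Lipschitz on $[0,1]$. For some $\theta\in(0,1)$ it vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$. The derivative $f'(1)$ exists and is negative.
\end{hypothesis}

\begin{hypothesis}\label{hu}
The datum $u_0$ is uniformly continuous, and $\theta_0\one_{(-\infty,0]}\le u_0\le\one_{(-\infty,x_0]}$ for some $\theta_0>\theta$ and $x_0>0$.
\end{hypothesis}

We write $u$ for the bounded mild solution of \eqref{ceq}. For $\lambda\in(0,1)$ and $t$ large, $X_\lambda(t)$ denotes any point at which $u(t,\cdot)=\lambda$. Our estimates do not depend on the choice of this point. In the accelerating regimes, an expansion requires precise information on the tail of $J$ and on $f$ near $\theta$.

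\begin{hypothesis}\label{hacc}
There are $s\in(0,\frac12]$, $a>0$, $k>0$ and $p\ge1$ such that
\[
J(y)=a|y|^{-1-2s}+O(|y|^{-1-4s})\quad\text{as }|y|\to\infty,\qquad
f(v)\sim k(v-\theta)^p\quad\text{as }v\downarrow\theta .
\]
\end{hypothesis}

This covers the fractional Laplacian, as well as integrable kernels such as $(1+y^2)^{-\frac{1+2s}{2}}$. We set $\alpha=2s$ and denote by $\D_0$ the operator with kernel $J_0(y)=a|y|^{-1-\alpha}$. For $p>1$ and $\mu>0$, let $y_\mu$ be the maximal solution of
\begin{equation}\label{induction}
-y'=\mu y_+^p+\zeta^{-\alpha},\qquad y(1)=0,
\end{equation}
and let
\[
\Lambda:=\sup\{\mu>0:\ y_\mu\text{ is defined on all of }(0,1]\}.
\]
This number is positive and finite (Lemma \ref{lem:Lambda}). We begin with the critical case.

\begin{theorem}\label{thm:crit}
Assume Hypothesis \ref{hacc} with $s=\frac12$, and let $L=|\ln(1-\theta)|$. For every $\lambda\in(0,1)$, as $t\to\infty$,
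\[
X_\lambda(t)=\frac{a\,t}{L}\times
\begin{cases}
\ln t-(p-1)\ln\ln t+\ln\dfrac{k\,[(1-\theta)L]^{p-1}}{\Lambda}-1+o(1),&p>1,\\[10pt]
\ln t-\ln\ln\ln t+\ln k-1+o(1),&p=1.
\end{cases}
\]
\end{theorem}

For $s<\frac12$ the coefficients are given by two stationary problems. Set
\[
N=1+(p-1)(1-\alpha),\qquad\beta=\frac{1-\alpha}{N}.
\]
In Section \ref{sec:sub} we show, in a class of functions specified there, that exactly one $\rho>0$ admits a solution of
\begin{equation}\label{eqW}
-\xi W'=\rho\D_0[W]\ \text{ on }(1,\infty),\qquad W=1\ \text{ on }(-\infty,1],\qquad W(1^+)=\theta,\qquad W(+\infty)=0.
\end{equation}
We also show that the problem
\begin{equation}\label{eqchi}
-\xi\chi'-\rho\D_0[\chi]-\alpha\beta\chi=-\xi W'\ \text{ on }(1,\infty),\qquad\chi=0\ \text{ on }(-\infty,1],
\end{equation}
has a unique solution, and that $\chi(1^+)>0$. Let
\[
c_*=(\alpha/\rho)^{1/\alpha},\qquad A_*=\frac{1}{(1-\alpha)\chi(1^+)}.
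\]
The relevant scales, for all $s\le\frac12$, are
\begin{equation}\label{scales}
\begin{gathered}
V(t)=\begin{cases}\frac{c_*}{\alpha}t^{\frac1\alpha-1},&s<\frac12,\\[3pt] \frac aL\ln t,&s=\frac12,\end{cases}
\qquad
\gamma=(1-\theta)\frac a\alpha V^{-\alpha},\\
\tau=\begin{cases}\big(\Lambda k^{-1}\gamma^{1-p}\big)^{1/N},&p>1,\\[3pt] k^{-1}\ln(1/\gamma),&p=1,\end{cases}
\qquad
\delta=\gamma\tau^{1-\alpha},\qquad\ell=V\tau .
\end{gathered}
\end{equation}
When $s<\frac12$, the function $\delta(t)$ is a multiple of $t^{-\beta}$ if $p>1$, and is equivalent to a multiple of $(\ln t/t)^{1-2s}$ if $p=1$.

\begin{theorem}\label{thm:sub}
Assume Hypothesis \ref{hacc} with $s<\frac12$. For every $\lambda\in[\theta,1)$, as $t\to\infty$,
\[
X_\lambda(t)=c_*t^{\frac1{2s}}\left[1-\frac{A_*+o(1)}{2s(1-\beta)}\,\delta(t)\right].
\]
Ahead of the front, locally uniformly in $\xi\in(1,\infty)$,
\[
u(t,\xi X_\theta(t))=W(\xi)+A_*\delta(t)\chi(\xi)+o(\delta(t)).
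\]
\end{theorem}

Our third result needs no asymptotic form for $J$. Assume that
\begin{equation}\label{hfin}
\int_1^\infty yJ(y)\dd y<\infty\qquad\text{and}\qquad f\in\CC^1([0,1]).
\end{equation}
By \cite[Theorem 1.2]{BC} (see \cite{MRS} for the fractional Laplacian), there are $c>0$ and a nonincreasing $U\in\CC^1(\R)$ such that
\begin{equation}\label{TW}
cU'+\D[U]+f(U)=0,\qquad U(-\infty)=1,\qquad U(0)=\theta,\qquad U(+\infty)=0.
\end{equation}
Equations of this kind are understood in the sense of distributions. The existence of $(c,U)$ is all that we use from these papers. Define the truncated second moment
\[
\Sigma(T)=\frac12\int_0^\infty\big[y^2-(y-T)_+^2\big]J(y)\dd y .
\]

\begin{theorem}\label{thm:fin}
Assume \eqref{hfin}. There is a unique $\kappa\in\R$ for which the problem
\begin{equation}\label{eqphi}
c\phi'+\D[\phi]+f'(U)\phi=-\kappa U',\qquad\phi(-\infty)=0,\qquad\phi(+\infty)=1,
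\end{equation}
has a continuous solution, and $\kappa>0$. For every $\lambda\in(0,1)$, as $t\to\infty$,
\[
X_\lambda(t)=ct-\Big(\frac{\kappa}{c^2}+o(1)\Big)\Sigma(ct)+O(1).
\]
In particular, $X_\lambda(t)-ct$ is bounded for large $t$ if and only if $\int_\R y^2J(y)\dd y<\infty$.
\end{theorem}

If $J(y)\sim a|y|^{-1-2s}$ at infinity, Theorem \ref{thm:fin} gives
\[
ct-X_\lambda(t)\sim
\begin{cases}
\dfrac{\kappa\,a\,c^{-2s}}{2s(2s-1)(2-2s)}\;t^{2-2s},&\frac12<s<1,\\[12pt]
\dfrac{\kappa\,a}{2c^2}\,\ln t,&s=1.
\end{cases}
\]
Thus Kanel's theorem fails for every fractional Laplacian that has a travelling wave: the solution converges to none of its translates. The regime of linear spreading contains a second threshold, at $s=1$.

When $s\le\frac12$, the leading constants $a/L$ and $c_*$ depend on $f$ only through $\theta$. The corrections, which are our main concern, are the first terms to depend on the kinetics, and they can be large. Consider the simulation of \cite{BCZ} with $J=\frac{1}{\pi(1+y^2)}$ and $f(v)=(v-0.2)_+^2(1-v)$. The substitution $y=\varphi'/(\mu\varphi)$ turns \eqref{induction} on $(0,1]$ into $\zeta\varphi''+\mu\varphi=0$ with $\varphi'(1)=0$. Sturm comparison then gives $\Lambda=j_0^2/4$, where $j_0$ is the first zero of the Bessel function of order zero. For this kernel and this reaction,
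\[
X_\lambda(t)=(1.426\ldots)\,t\,\big[\ln t-\ln\ln t-3.31\ldots\big]+o(t).
\]
At $t=10^6$ the two corrections still amount to $43\%$ of the leading term.

The closest results that we know concern a different model, the nonlocal Fisher--KPP equation with a free boundary moving by a prescribed flux law. There, Du and Ni found delays of order $t^{2-2s}$ and $\ln t$ \cite{DN1}, and exact leading constants under acceleration \cite{DN2}; see also \cite{CDN}. In \eqref{ceq} no law of motion is given in advance. Problem \eqref{eqW} is a relative of the self-similar fractional Stefan problem of \cite{dTEV}, with another condition at the interface.

The delays have a simple heuristic explanation. Let $s\le\frac12$ and suppose that the front has speed $V$. A point that it will reach after a time $r$ lies at distance $Vr$. While its temperature is close to $\theta$, this point is heated by the burnt region at the rate $\gamma r^{-\alpha}$, so that
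\[
-\frac{\mathrm du}{\mathrm dr}\approx k(u-\theta)_+^p+\gamma r^{-\alpha}.
\]
To burn at $r=0$, it must cross the threshold at $r=\tau$. So $\tau$ is an induction time, and the level $\theta$ has to be reached at the distance $\ell$ ahead of the front. This slows the front down. For $s=\frac12$, the quantity $1-u$ decays at the rate $a/(Vr)$ while $\tau<r<t$. Hence $(\tau/t)^{a/V}=1-\theta$, and integrating $V$ gives Theorem \ref{thm:crit}.

At finite speed the mechanism is different. The travelling wave has been heating the medium since $t=-\infty$, and the solution only since $t=0$. The temperature missing at $x=ct$ is about $U(ct)$, and $\kappa$ is formally the derivative of the wave speed with respect to the temperature of the fresh medium. The delay should therefore be $\kappa\int_0^tU(cr)\dd r$. For the fractional Laplacian this integral diverges, by the tail estimates of \cite{MRS}.

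We now describe the proofs. For $s\le\frac12$, sub- and supersolutions have to agree beyond the leading order, and we build both by one construction. It glues a solution of the reaction ODE, corrected by means of \eqref{induction}, to a barrier for the \emph{linear} equation outside a moving half-line. A nonlocal operator spreads the gluing error over the whole line. We give this error a sign by displacing the reaction zone by a small multiple of $\ell$. Piecewise barriers involving the reaction ODE appear in \cite{BCZ}, and barriers with level-dependent stretching in \cite{ZZ}. Our linear barrier $(1-Y/x)^\nu$ in the critical case is an exponentiated form of the logarithmic profile of \cite{BCZ}.

For Theorem \ref{thm:fin}, the kernel may be too irregular for pointwise estimates of the tails. We remove the tail from $U$, measure the resulting error in an integral norm, and absorb it in a shift in the manner of Fife and McLeod \cite{FM}. The shift is controlled by occupation times of the underlying L\'evy process.

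Section \ref{sec:prel} contains the basic estimates and Section \ref{sec:glue} the gluing construction. Theorems \ref{thm:crit}, \ref{thm:sub} and \ref{thm:fin} are proved in Sections \ref{sec:crit}, \ref{sec:sub} and \ref{sec:fin}.

\section{Preliminaries: comparison and estimates on \texorpdfstring{$\D$}{D}}\label{sec:prel}

Let $(Z_t)$ be the symmetric L\'evy process generated by $\D$, and set
\[
S_tg(x)=\E g(x+Z_t),\qquad\Jb(x)=\int_x^\infty J .
\]
We fix a smooth even probability density $\varpi$ supported in $[-1,1]$. We extend $f$ by $0$ on $(-\infty,0)$ and by $f'(1)(v-1)$ for $v>1$. In formulas with a double sign, the upper sign refers to supersolutions and the lower sign to subsolutions.

\subsection{Comparison with the solution}

\begin{lemma}\label{lem:comp}
Let $w$ be bounded and uniformly continuous on $[t_0,T]\times\R$ for every $T$, and assume that $\pm(\partial_tw-\D[w]-f(w))\ge0$ in distributions.
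\begin{itemize}
\item For the sign $+$, assume that $w(t_0,\cdot)\ge0$ on $\R$ and $w(t_0,\cdot)\ge1$ near $-\infty$.
\item For the sign $-$, assume that $\sup w(t_0,\cdot)<1$ and $w(t_0,\cdot)\le C\Jb$ near $+\infty$.
\end{itemize}
Then there are $t_1,x_1\in\R$ such that $\pm[w(t,x)-u(t+t_1,x+x_1)]\ge0$ for all $t\ge t_0$ and $x\in\R$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:comp}}]
Let $g$ be a subsolution minus a supersolution, and let $K$ be the Lipschitz constant of $f$. Then $\partial_tg-\D[g]+Kg\le2Kg_+$. Mollification, Duhamel's formula and Gronwall's lemma show that $g$ stays nonpositive if it is so initially. It is therefore enough to order the functions at $t=t_0$. For the sign $+$, a translate of $u_0$ lies below $w(t_0,\cdot)$.

For the sign $-$, compare $u$ with a solution whose datum is nonincreasing, lies below $u_0$ and tends to $\theta_0$ at $-\infty$. By Duhamel's formula, the limit of that solution at $-\infty$ solves $v'=f(v)$. Hence $\liminf_{x\to-\infty}u(T,x)\to1$ as $T\to\infty$. Next, for $x>0$ and $x'\le x$,
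\[
u(T,x')\ge\theta_0\PP(Z_T\le-x)\ge\tfrac12\theta_0T\Jb(x)e^{-2T\Jb(x)}.
\]
Here we required exactly one jump of modulus larger than $x$, a negative one, and used the symmetry of the rest of the process. Taking first $T$ and then $R$ large, we obtain $u(T,x-2R)\ge\sup w(t_0,\cdot)$ for $x\le R$, and $u(T,x-2R)\ge C\Jb(x)\ge w(t_0,x)$ for $x\ge R$.
\end{proof}

\subsection{Estimates near an accelerating front}

From here to the end of Section \ref{sec:sub} we assume Hypothesis \ref{hacc}, and $t$ is large. The value of $c_*>0$ plays no role before Section \ref{sec:sub}. Each function in \eqref{scales} has logarithmic derivative $O(1/t)$, and
\begin{equation}\label{rel}
\tau\to\infty,\qquad\frac\tau t\to0,\qquad\delta\ln\ell\to0,\qquad t\delta\to\infty,\qquad\gamma\le\delta,\qquad
\frac\delta\tau=(1-\theta)\frac a\alpha\,\ell^{-\alpha}.
\end{equation}
If $p>1$, then also $k\tau\delta^{p-1}=\Lambda$.

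\begin{lemma}\label{lem:D}
\begin{enumerate}[label=(\roman*)]
\item If $v$ is bounded on $\R$ and of class $\CC^2$ on $[x-R,x+R]$, with $R\ge1$, then
\[
|\D[v](x)|\le CR^{-\alpha}\Big(\|v\|_\infty+R^2\sup_{[x-R,x+R]}|v''|\Big).
\]
\item Let $(v_t)$ be uniformly bounded, with $v_t(\ell\zeta)\to\theta+(1-\theta)\one_{\{\zeta<0\}}$ for almost every $\zeta$ as $t\to\infty$. Assume that $(|v_t'|+|v_t''|)(\ell\zeta)=o\big(\frac1{\ell\ln\ell}\big)$ locally uniformly in $\zeta>0$. Then, locally uniformly in $\zeta>0$,
\[
\frac\tau\delta\,\D[v_t](\ell\zeta)\to\zeta^{-\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:D}}]
Part (i) follows from $\int_0^Ry^2J\le CR^{2-\alpha}$ and $\Jb(R)\le CR^{-\alpha}$. In (ii), the jumps $y\le\ell\zeta/2$ contribute
\[
o\Big(\frac1{\ell\ln\ell}\Big)\int_0^{\ell\zeta/2}\min\{y,y^2\}J(y)\dd y=o(\ell^{-\alpha}).
\]
After rescaling by $\ell$, dominated convergence shows that the other jumps contribute $\ell^{-\alpha}[(1-\theta)\frac a\alpha\zeta^{-\alpha}+o(1)]$. We conclude by \eqref{rel}.
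\end{proof}

\section{The reaction zone when \texorpdfstring{$s\le\frac12$}{s<=1/2}}\label{sec:glue}

\subsection{Definition and properties of the inner profile}

\begin{lemma}\label{lem:Lambda}
Let $p>1$. Then $0<\Lambda<\infty$. If $\mu>\Lambda$, then $y_\mu$ blows up to $+\infty$ at a point of $(0,1)$. If $\mu<\Lambda$, then $y_\mu$ is defined on $(0,\infty)$ and
\begin{equation}\label{univ}
y_\mu(\zeta)\le[(p-1)\mu\zeta]^{-\frac1{p-1}}.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:Lambda}}]
For $\zeta<1$, the function $y_\mu$ is positive, decreasing in $\zeta$ and increasing in $\mu$. For $\zeta>1$ it is negative and does not depend on $\mu$. If it is defined on $(0,1]$, then $(y_\mu^{1-p})'\ge(p-1)\mu$ gives \eqref{univ}. Since $y_\mu(\frac12)\ge\frac12$, it follows that $\Lambda<\infty$. For small $\mu$, the function $B=2(p-1)\zeta^{-1/(p-1)}$ satisfies $-B'\ge\mu B^p+\zeta^{-\alpha}$ on $(0,1]$. Hence $y_\mu\le B$ there, and $\Lambda>0$.
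\end{proof}

Set $\Gamma(\zeta)=\int_1^\zeta r^{-\alpha}\dd r$. Given $\eps\in(0,\frac12)$ we write $\sigma=1\pm\eps$. Given $0<\zeta_1<\zeta_2$, we let $\omega:\R\to[0,1]$ be a smooth function equal to $0$ on $(-\infty,\zeta_1]$ and to $1$ on $[\zeta_2,\infty)$. We define a profile $y\in\CC^2(0,\infty)$ as follows.
\begin{itemize}
\item If $p=1$, we take $\{\zeta_1,\zeta_2\}=\{\sigma^{-2},\sigma^{-3}\}$, and
\[
\bar y=0,\qquad y(\zeta)=-\sigma\int_0^\zeta\omega(r)r^{-\alpha}\dd r.
\]
\item If $p>1$, we take $\zeta_1<\frac12$ small, $\zeta_2=2\zeta_1$ and $\bar y(\zeta)=[(p-1)\sigma\Lambda\zeta]^{-1/(p-1)}$, and we let $y$ solve
\[
-y'=\sigma(\Lambda y_+^p+\omega\zeta^{-\alpha}),\qquad y=\bar y\ \text{ on }(0,\zeta_1].
\]
\end{itemize}

\begin{lemma}\label{lem:y}
Fix a sign and $m>0$. One can choose $M\ge2$, then $\eps$, and then $\zeta_1$ if $p>1$, so that $\zeta_2<2$, $\Gamma(M-1)>m$, and
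\begin{equation}\label{match}
y<0\quad\text{and}\quad\pm[y(\zeta)+\Gamma(\zeta\mp\eps)]>-m\qquad\text{on }[M,M+1].
\end{equation}
If $p>1$, one can also ensure that
\begin{equation}\label{strict}
\pm\big(-y'-\Lambda y_+^p-\zeta^{-\alpha}\big)>0\qquad\text{on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:y}}]
If $p=1$, then $y\to-\Gamma$ locally uniformly on $[1,\infty)$ as $\eps\to0$, which is enough.

Let $p>1$. On $[1,\infty)$ we have $y\le\bar y(1)-\frac12\Gamma$. We can therefore fix $M$, independently of $\eps$ and $\zeta_1$, with $\Gamma(M-1)>m$ and $y<0$ on $[M,\infty)$. Set
\[
\zeta_0=\sigma^{-\frac{p+2}N},\qquad y^*(\zeta)=\sigma\zeta_0^{1-\alpha}\,y_{\Lambda/\sigma}(\zeta/\zeta_0).
\]
Then $-(y^*)'=\sigma[\sigma\Lambda(y^*)_+^p+\zeta^{-\alpha}]$. For $\zeta\ge\zeta_0$ we have $y^*=-\sigma\int_{\zeta_0}^\zeta r^{-\alpha}\dd r$, which tends to $-\Gamma$ as $\eps\to0$. So \eqref{match} holds for small $\eps$ once we know that $\pm(y-y^*)\ge0$ on $[M,M+1]$.

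\smallskip\noindent\# {\bf The sign $-$.} By Lemma \ref{lem:Lambda}, $y^*$ blows up at a positive point. Take $\zeta_2$ to the left of this point. Since $\sigma<1$, comparison of the two equations gives $y\le y^*$ to its right. Inequality \eqref{strict} follows from $\sigma<1$ and $\omega\le1$.

\smallskip\noindent\# {\bf The sign $+$.} Now $y^*$ is defined on $(0,\infty)$, and \eqref{univ} gives $y^*\le\sigma^{-1/(p-1)}\bar y$. Since $y\le\bar y$, we have $-y'\le-\bar y'+\sigma\omega\zeta^{-\alpha}$, so $y\ge\bar y-2$ on $(0,\zeta_2]$. For small $\zeta_1$ this implies $y(\zeta_2)\ge y^*(\zeta_2)$, and then $y\ge y^*$ on $[\zeta_2,\infty)$ by comparison. It also implies $\eps\Lambda y^p>\zeta^{-\alpha}$ on $(0,\zeta_2]$, because $\frac p{p-1}>\alpha$. This proves \eqref{strict} on $(0,\zeta_2]$. On $[\zeta_2,\infty)$ it follows from $\omega=1$.
\end{proof}

\subsection{Construction of sub- and supersolutions}

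The reaction enters the next definition only through $\theta$ and the scales \eqref{scales}.

\begin{definition}\label{def:outer}
An \emph{outer pair} of sign $\pm$ consists of a $\CC^1$ curve $Y$ with $Y'\sim V$ and a bounded function $P(t,x)$, both defined for large $t$, with the following properties. Here $z=x-Y(t)$, and $d,m$ are positive constants.
\begin{enumerate}[label=(P\arabic*)]
\item $P=1\pm d\,\delta(t)$ for $z\le-1$. On $\{z>2\}$, the functions $P$, $\partial_tP$, $\partial_xP$ and $\partial_{xx}P$ are continuous. Moreover $P=O(x^{-\alpha})$ as $x\to+\infty$, locally uniformly in $t$.
\item On $\{z\ge\ell\}$ we have $\pm(\partial_tP-\D[P])\ge0$ and $P\le\theta+o(1)$. For the sign $+$, we have $0\le P<\theta$ there.
\item At $z=\ell\zeta$, locally uniformly in $\zeta>0$,
\[
P=\theta+\delta\,[\mp m-\Gamma(\zeta)+o(1)],\qquad|\partial_xP|+|\partial_{xx}P|=O(\delta/\ell).
\]
\end{enumerate}
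\end{definition}

\begin{proposition}\label{prop:glue}
Let $(Y,P)$ be an outer pair of sign $\pm$. There are constants $t_1,x_1,M_1$ such that, for large $t$,
\[
\pm[P(t,x)-u(t+t_1,x+x_1)]\ge0\qquad\text{for }x\ge Y(t)+M_1\ell(t).
\]
For the sign $-$, we also have $u(t+t_1,x+x_1)\to1$ uniformly in $x\le Y(t)$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:glue}}]
Take $M,\eps,y$ from Lemma \ref{lem:y}. Let $b=y-\bar y$, which we extend so that $b=0$ on $(-\infty,\zeta_1]$. Put $k_1=|f'(1)|$. Choose $g\in\CC^1([\theta,1])$ such that
\[
|g-\sigma f|\le\tfrac\eps2f,\qquad g(v)=\sigma k(v-\theta)^p\ \text{ near }\theta,\qquad g(v)=\sigma k_1(1-v)\ \text{ near }1.
\]
Let $\Phi$ solve $\Phi'=-g(\Phi)$ with $\Phi(0)=\frac{1+\theta}2$. It tends to $1$ exponentially at $-\infty$. For large $r$,
\begin{equation}\label{Phitail}
\Phi(r)-\theta=[(p-1)\sigma k(r-r_0)]^{-\frac1{p-1}}\quad(p>1),\qquad\Phi(r)-\theta=e^{-\sigma k(r-r_0)}\quad(p=1).
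\end{equation}
In particular $|\Phi''(r)|\le C(1+|r|)^{-2}$ on $\R$. We use the variables
\[
\zeta=\frac{x-Y(t)}{\ell(t)}\pm\eps,\qquad r=\tau\zeta .
\]
Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $(-\infty,M]$ and $\psi=0$ on $[M+\frac12,\infty)$. Define
\[
h=1\pm\frac{d\,\delta}{1-\theta},\qquad I=\theta+h\,[\Phi(r)-\theta]+\delta\,b(\zeta),\qquad w=\psi(\zeta)I+(1-\psi(\zeta))P .
\]
We claim that for large $t$,
\begin{equation}\label{goal}
\pm\big(\partial_tw-\D[w]-f(w)\big)\ge0\qquad\text{on }\R .
\end{equation}
The other assumptions of Lemma \ref{lem:comp} hold for large $t_0$, by (P1) and (P2). Moreover $w=P$ for $\zeta\ge M+1$, and $w\to1$ uniformly for $\zeta\le-\eps$. So \eqref{goal} implies the proposition.

We first record two estimates. Since $Y'\sim V$ and $\ell'=o(V)$, we have $\partial_tr=-1+o(1)+O(|r|/t)$, and $\tau\partial_t\zeta=-1+o(1)$ for bounded $\zeta$. Hence, for $\zeta\le M+1$,
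\begin{equation}\label{dtI}
\partial_tI=\big(1+o(1)+O(|r|/t)\big)g(\Phi)-(1+o(1))\frac\delta\tau b'(\zeta)+O(\delta/t).
\end{equation}
For $\zeta\le\zeta_1/2$, apply Lemma \ref{lem:D}(i) with radius $V(1+|r|)/4$. On the corresponding interval $b=0$ and $\psi=1$, so
\begin{equation}\label{crude}
|\D[w]|\le C\gamma(1+|r|)^{-\alpha}\qquad\text{for }\zeta\le\zeta_1/2.
\end{equation}
We now divide the line into four zones, choosing first $R$ large and then $\eta\in(0,\zeta_1/2)$ small.

\smallskip\noindent\# {\bf Zone 1: $r\le-R$.} Here $1-w=h(1-\Phi)\mp d\,\delta$. For large $R$ and $t$, we have $g(\Phi)=\sigma k_1(1-\Phi)$ and $|f(w)-k_1(1-w)|\le\frac\eps2k_1|1-w|$. As $|r|g(\Phi)$ is bounded and $t\delta\to\infty$, \eqref{dtI} gives
\[
\pm(\partial_tw-f(w))\ge\big(\tfrac\eps2+o(1)\big)k_1(1-\Phi)+\big(1-\tfrac\eps2\big)k_1d\,\delta-\frac Ct\ge\frac{k_1d\,\delta}2 .
\]
By \eqref{crude}, $|\D[w]|\le C\delta R^{-\alpha}$. So \eqref{goal} holds if $R$ is large.

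\smallskip\noindent\# {\bf Zone 2: $r\ge-R$ and $\zeta\le\eta$.} The function $f(v)/(v-\theta)^p$ is continuous and positive on $[\theta,1)$. Therefore $f(w)=(1+o(1))f(\Phi)$, and
\[
\pm(\partial_tw-f(w))\ge\tfrac\eps4f(\Phi)-C\delta/t .
\]
Note that $\delta/t=o(\gamma\tau^{-\alpha})$. By \eqref{crude}, it suffices to make $f(\Phi)$ a large multiple of $\gamma(1+|r|)^{-\alpha}$. If $p>1$, then $f(\Phi)\ge C^{-1}(1+|r|)^{-p/(p-1)}$, the function $\gamma$ is a multiple of $\tau^{-N/(p-1)}$, and $\frac N{p-1}=\frac p{p-1}-\alpha$. Thus
\[
\frac{f(\Phi)}{\gamma(1+|r|)^{-\alpha}}\ge C^{-1}\Big(\frac\tau{1+|r|}\Big)^{\frac N{p-1}}\ge C^{-1}(2\eta)^{-\frac N{p-1}},
\]
which is large for small $\eta$. If $p=1$, then $f(\Phi)\ge C^{-1}\gamma^{\sigma\eta}$, and it suffices to have $\sigma\eta<1$.

\smallskip\noindent\# {\bf Zone 3: $\eta\le\zeta\le M+1$.} Locally uniformly in $\zeta>0$, we have
\[
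|\partial_xw|+|\partial_{xx}w|=O\big((\delta+\tau g(\Phi))/\ell\big).
\]
If $p>1$, then $\tau g(\Phi)=O(\delta)$. If $p=1$, then $\tau g(\Phi)=O(\tau\gamma^{\sigma\zeta})$ and $\ln\ell=O(\tau)$. In both cases Lemma \ref{lem:D}(ii) applies, and
\begin{equation}\label{Dw}
\frac\tau\delta\D[w]=\zeta^{-\alpha}+o(1).
\end{equation}
We next show that for some $c_0>0$,
\begin{equation}\label{inner}
\pm\Big[\frac\tau\delta\big(\partial_tI-f(I)\big)-\zeta^{-\alpha}\Big]\ge c_0 .
\end{equation}
If $p>1$, then \eqref{Phitail} and $k\tau\delta^{p-1}=\Lambda$ give $(I-\theta)/\delta\to y$ and $\frac\tau\delta g(\Phi)\to-\bar y'$. The bracket converges uniformly to $-y'-\Lambda y_+^p-\zeta^{-\alpha}$, and \eqref{inner} follows from \eqref{strict}.

If $p=1$, let $H=k\tau(\Phi-\theta)/\delta$, which is a multiple of $\tau^\alpha\gamma^{\sigma\zeta-1}$. Since $b\le0$,
\[
\frac\tau\delta\partial_tI=(\sigma+o(1))H+\sigma\omega\zeta^{-\alpha}+o(1),\qquad0\le\frac\tau\delta f(I)\le(1+o(1))H,
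\]
and $\frac\tau\delta f(I)=(1+o(1))H$ for $\zeta\le\zeta_1$. For the sign $+$, we have $H\to\infty$ on $\{\zeta\le\zeta_2\}$, because $\sigma\zeta_2<1$, and $\omega=1$ elsewhere. For the sign $-$, the terms in $H$ have a nonpositive sum on $\{\zeta\le\zeta_1\}$, and $H\to0$ elsewhere, because $\sigma\zeta_1>1$. This proves \eqref{inner} for $p=1$.

For $\zeta\le M$ we have $w=I$, and \eqref{goal} follows from \eqref{Dw} and \eqref{inner}. On $[M,M+1]$,
\[
\frac{I-\theta}\delta\to y(\zeta),\qquad\frac{P-\theta}\delta\to\mp m-\Gamma(\zeta\mp\eps).
\]
By Lemma \ref{lem:y}, we have $I<\theta$, $P<\theta$ and $\pm(I-P)>0$ there. In particular $f(I)=f(w)=0$. By (P2) and Lemma \ref{lem:D}(ii) applied to $P$, after decreasing $c_0$,
\[
\pm\frac\tau\delta\partial_tP\ge\pm(\zeta\mp\eps)^{-\alpha}+o(1)\ge\pm\zeta^{-\alpha}+c_0 .
\]
Now $\partial_tw=\psi\,\partial_tI+(1-\psi)\partial_tP+\psi'\partial_t\zeta\,(I-P)$, and $\psi'\partial_t\zeta\ge0$. Hence $\pm\frac\tau\delta\partial_tw\ge\pm\zeta^{-\alpha}+c_0$, and \eqref{Dw} gives \eqref{goal}.

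\smallskip\noindent\# {\bf Zone 4: $\zeta\ge M+1$.} Here $w=P$ and $\pm f(w)\le0$. By (P2), it is enough to prove that $\pm\D[w-P]\le0$.

As a function of $\zeta$, the difference $w-P$ is bounded, vanishes on $[M+\frac12,\infty)$, and equals $-h(1-\Phi(\tau\zeta))$ on $(-\infty,-1]$. In the limit, $w$ jumps at $\zeta=0$ and $P$ at $\zeta=\pm\eps$. Hence
\[
w-P\longrightarrow\mp(1-\theta)\one_{\mathcal I}\qquad\text{in }L^1(\R,\mathrm d\zeta),
\]
where $\mathcal I$ is the interval with endpoints $0$ and $\pm\eps$. For $\zeta\ge M+1$, the kernel $J(\ell(\zeta-\zeta'))$ is at most $C(\ell\zeta)^{-1-\alpha}$ when $\zeta'\le M+\frac12$. It is at least $C^{-1}(\ell\zeta)^{-1-\alpha}$ when $\zeta'\in\mathcal I$. Therefore, uniformly in this zone,
\[
\pm\D[w-P]\le\ell^{-\alpha}\zeta^{-1-\alpha}\big[-C^{-1}(1-\theta)\eps+o(1)\big]\le0 .\qedhere
\]
\end{proof}

\section{The case \texorpdfstring{$s=\frac12$}{s=1/2}}\label{sec:crit}

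\subsection{Definition and properties of the outer profiles}

For $Y>0$ and $\mu\in(0,\frac12]$, set
\[
q=1-\frac Yx,\qquad v_\mu(x)=q^\mu\ \text{ for }x>Y,\qquad v_\mu(x)=0\ \text{ for }x\le Y.
\]

\begin{lemma}\label{lem:mobius}
For $x>Y$,
\[
-\frac xa\D_0[v_\mu](x)=\pi\mu\cot(\pi\mu)\,(q^{\mu-1}-q^\mu)+1+e_\mu(q),\qquad0\le e_\mu\le2\mu .
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:mobius}}]
Under the change of variable $r=1-Y/x'$ we have $\frac{\mathrm dx'}{(x'-x)^2}=\frac{1-q}x\frac{\mathrm dr}{(r-q)^2}$. Hence
\[
\frac xa\D_0[v_\mu](x)=(1-q)\left[P.V.\int_\R\frac{r_+^\mu-q^\mu}{(r-q)^2}\dd r-\int_1^\infty\frac{r^\mu}{(r-q)^2}\dd r\right].
\]
We integrate by parts in both terms. The first integral is
\[
\mu\,P.V.\int_0^\infty\frac{r^{\mu-1}}{r-q}\dd r=-\pi\mu\cot(\pi\mu)q^{\mu-1}.
\]
The second is $\frac1{1-q}+\mu\int_1^\infty\frac{r^{\mu-1}}{r-q}\dd r$. Since $r-q\ge(1-q)r$ for $r\ge1$, the last integral is at most $\frac2{1-q}$.
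\end{proof}

\subsection{Construction of the outer pairs}

Here $\delta=\gamma=(1-\theta)L/\ln t$. Fix $d\in(0,1)$ and set
\begin{equation}\label{nuY}
\nu(t)=\frac L{\ln(t/\tau(t))\pm d},\qquad Y'(t)=\frac a{\nu(t)}\pm ad,
\end{equation}
with any constant of integration. For a constant $B>0$ to be chosen, define
\[
v=(1\mp B\nu^2)\,v_\nu\pm B\nu^2v_{1/2},\qquad P=(1\pm d\,\delta)(1-v).
\]

\begin{proposition}\label{prop:outercrit}
If $B$ is large enough, $(Y,P)$ is an outer pair of sign $\pm$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:outercrit}}]
Property (P1) is clear. We have $Y'\sim V$, $Y\sim tV$, $\delta\sim(1-\theta)\nu$ and $|\nu'|+|\delta'|=O(\nu/Y)$. For $z=x-Y>0$ we have $x=\frac Y{1-q}=\frac zq$, and differentiation gives
\begin{equation}\label{derP}
|\partial_xP|\le C\nu z^{-1},\qquad|\partial_{xx}P|\le C\nu z^{-2}.
\end{equation}

\smallskip\noindent\# {\bf Proof of (P3).} At $z=\ell\zeta$ we have $q=(1+o(1))\zeta\tau/t$. By \eqref{nuY},
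\[
\nu\ln q=-L+\nu\,[\pm d+\ln\zeta+o(1)].
\]
Therefore $v=1-\theta+\delta[\pm d+\ln\zeta+o(1)]$, and
\[
P=\theta+\delta\,[\mp d(1-\theta)-\ln\zeta+o(1)].
\]
Together with \eqref{derP}, this is (P3) with $m=d(1-\theta)$.

\smallskip\noindent\# {\bf Proof of (P2).} For the sign $+$, the function $P$ is nonnegative and nonincreasing in $x$. For the sign $-$, we have $v\ge v_\nu$ and so $P\le1-v_\nu$. The bounds on $P$ in (P2) thus follow from the computation above at $\zeta=1$.

We use the inequalities $1-q^\mu\le\mu|\ln q|$ and $|\ln q|\le(1-q)q^{-1/2}$. Lemma \ref{lem:mobius} and direct differentiation give, uniformly in $x>Y$,
\begin{align*}
-\frac xa\D_0[v_\nu]&=(1+O(\nu^2))\,q^{\nu-1}+O(\nu q^{-1/2}),&
-\frac xa\D_0[v_{1/2}]&=O(1),\\
-\frac xa\partial_tv_\nu&=(1\pm d\nu)\,q^{\nu-1}+O(\nu q^{-1/2}),&
-\frac xa\partial_tv_{1/2}&=\frac{1\pm d\nu}{2\nu}\,q^{-1/2}.
\end{align*}
The time derivatives of the coefficients $B\nu^2$ and $d\,\delta$ contribute $o(\nu q^{-1/2})$ to $x\,\partial_tP$. Hence
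\[
\pm\frac{x\,(\partial_tP-\D_0[P])}{a(1\pm d\,\delta)}\ge(d+o(1))\,\nu q^{\nu-1}+\Big(\frac B2-C+o(1)\Big)\nu q^{-1/2},
\]
where $C$ does not depend on $B$. Take $B>2C$. For $z\ge\ell$ we have $q^\nu\ge1-\theta+o(1)$, and so
\[
\pm(\partial_tP-\D_0[P])\ge\frac{ad(1-\theta)}2\,\frac\nu z .
\]
Finally, we split the integral defining $(\D-\D_0)[P]$ at $y=z/2$. Hypothesis \ref{hacc} and \eqref{derP} give
\[
|(\D-\D_0)[P]|\le C\,\frac{1+\nu\ln z}{z^2}.
\]
This is $o(\nu/z)$ uniformly in $z\ge\ell$, because $\nu\ell\sim a\tau\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:crit}}]
Denote the two pairs by $(Y^\pm,P^\pm)$. Since $t\tau'/\tau\to0$, integrating \eqref{nuY} gives
\[
Y^\pm(t)=\frac{at}L\Big[\ln\frac t{\tau(t)}-1\pm d(1+L)+o(1)\Big].
\]
For $x\ge Y^+(t)+d\cdot t$ we have $q\ge C^{-1}d/\ln t$. Hence $q^\nu\to1$ and $P^+\to0$ uniformly there. Moreover $\ell=o(t)$, and bounded time shifts change $Y^\pm$ by $o(t)$. Proposition \ref{prop:glue} therefore yields
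\[
Y^-(t)-o(t)\le X_\lambda(t)\le Y^+(t)+d\cdot t+o(t).
\]
As $d$ is arbitrary, $X_\lambda(t)=\frac{at}L[\ln(t/\tau(t))-1+o(1)]$. It remains to insert
\[
\tau=\frac\Lambda k\Big(\frac{\ln t}{(1-\theta)L}\Big)^{p-1}\quad(p>1),\qquad\tau\sim\frac{\ln\ln t}k\quad(p=1).\qedhere
\]
\end{proof}

\section{The case \texorpdfstring{$s<\frac12$}{s<1/2}}\label{sec:sub}

\subsection{Definition and properties of the outer profiles}

Let $\mathcal E$ be the Banach space of functions $\varphi$ that vanish on $(-\infty,1]$, are $\CC^1$ on $(1,\infty)$, tend to $0$ at $+\infty$, and satisfy
\[
\|\varphi\|_{\mathcal E}=\sup_{\xi>1}\xi(\xi-1)^\alpha|\varphi'(\xi)|<\infty .
\]
Such a function has a limit $\varphi(1^+)$ and is $O(\xi^{-\alpha})$ at infinity. We solve \eqref{eqW} in $\one_{(-\infty,1]}+\mathcal E$ and \eqref{eqchi} in $\mathcal E$. Let $\mathcal F$ be the space of continuous functions $h$ on $(1,\infty)$ with finite norm $\sup(\xi-1)^\alpha|h|$. We write
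\[
\LL_\rho\varphi=-\xi\varphi'-\rho\D_0[\varphi],\qquad K(y)=\D_0[\one_{(-\infty,0]}](y)=\frac a\alpha\operatorname{sgn}(y)|y|^{-\alpha}.
\]

\begin{lemma}\label{lem:lin}
Let $\rho\ge0$ and $0\le b<\alpha$.
\begin{enumerate}[label=(\roman*)]
\item For $\varphi\in\mathcal E$, we have $\D_0[\varphi](\xi)=(-\varphi(1^+)+o(1))K(\xi-1)$ as $\xi\downarrow1$.
\item The map $\LL_\rho-b:\mathcal E\to\mathcal F$ is an isomorphism, and its inverse preserves nonnegativity.
\item Let $\rho>0$, and let $v\in\mathcal E+\R\one_{(1,\infty)}$ satisfy $v\ge0$, $v\not\equiv0$ and $\LL_\rho v\ge0$ on $(1,\infty)$. Then $v(1^+)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:lin}}]
\# {\bf Proof of (i).} Writing $\varphi=-\int_1^\infty\varphi'(\eta)\one_{(1,\eta]}\dd\eta$, we obtain
\[
\D_0[\varphi](\xi)=-\int_1^\infty[K(\xi-\eta)-K(\xi-1)]\varphi'(\eta)\dd\eta .
\]
Let $\mathrm d\mathfrak m=\eta^{-1}(\eta-1)^{-\alpha}\dd\eta$ on $(1,\infty)$. The map $\xi\mapsto K(\xi-\cdot)$ is continuous from $(1,\infty)$ to $L^1(\mathfrak m)$. Moreover,
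\begin{align*}
\int|K(\xi-\eta)|\dd\mathfrak m&=O\big(1+(\xi-1)^{1-2\alpha}|\ln(\xi-1)|\big)=o\big((\xi-1)^{-\alpha}\big)&&\text{as }\xi\downarrow1,\\
\int|K(\xi-\eta)-K(\xi-1)|\dd\mathfrak m&=O(\xi^{-2\alpha})&&\text{as }\xi\to\infty.
\end{align*}
For the second estimate, split the integral at $\eta=\xi/2$. The first estimate gives (i).

\smallskip\noindent\# {\bf Proof of (ii).} By the same estimates, the functions $(\xi-1)^\alpha\D_0[\varphi]$ with $\|\varphi\|_{\mathcal E}\le1$ are bounded and equicontinuous on the compact interval $[1,\infty]$. So $\D_0:\mathcal E\to\mathcal F$ is compact. The operator $-\xi\partial_\xi-b$ is an isomorphism, with inverse $h\mapsto\xi^{-b}\int_\xi^\infty\eta^{b-1}h(\eta)\dd\eta$. By the Fredholm alternative, it remains to prove that $(\LL_\rho-b)\varphi\ge0$ implies $\varphi\ge0$.

Choose $n>1/\alpha$ with $bn<1$, and let $\varphi_-=\max\{-\varphi,0\}$. Multiply the inequality by $\varphi_-^{n-1}$ and integrate over $(1,\infty)$. All integrals converge absolutely, since $\alpha n>1$ and $\int|\varphi(\eta)-\varphi(\xi)|J_0(\xi-\eta)\dd\eta\le C(\xi-1)^{-\alpha}$. The symmetry of $J_0$ gives $\int\varphi_-^{n-1}\D_0[\varphi]\ge0$. After an integration by parts,
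\[
0\le-\frac1n\varphi_-(1^+)^n+\Big(b-\frac1n\Big)\int_1^\infty\varphi_-^n .
\]
Hence $\varphi_-=0$.

\smallskip\noindent\# {\bf Proof of (iii).} At a zero of $v$ in $(1,\infty)$ we would have $v'=0$ and $\D_0[v]>0$, which is impossible. So $v>0$ on $(1,\infty)$. Integrate $\xi v'\le-\rho\D_0[v]$ over $(1,1+r)$. The interactions within this interval cancel, and $v\ge0$ outside it. Therefore
\[
(1+r)v(1+r)-v(1^+)-\int_1^{1+r}v\le\rho\int_1^{1+r}v(\xi)[K(\xi-1)+K(1+r-\xi)]\dd\xi .
\]
If $v(1^+)=0$, then $v(1+r)\le Cr^{1-\alpha}\sup_{(1,1+r)}v$ for all $r\le1$. This forces $v=0$ near $1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:W}
There is a unique pair $(\rho,W)$ with $\rho>0$ and $W\in\one_{(-\infty,1]}+\mathcal E$ that solves \eqref{eqW}. The function $W$ is nonincreasing, and
\begin{equation}\label{Wexp}
W(\xi)=\theta-\Big(\rho(1-\theta)\frac a\alpha+o(1)\Big)\frac{(\xi-1)^{1-\alpha}}{1-\alpha}\qquad\text{as }\xi\downarrow1.
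\end{equation}
Problem \eqref{eqchi} has a unique solution $\chi\in\mathcal E$. It is nonnegative, and $\chi(1^+)>0$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:W}}]
For $\rho\ge0$, the only solution of $\LL_\rho W=0$ in this class is
\[
W_\rho=\one_{(-\infty,1]}+\rho\,\LL_\rho^{-1}K(\cdot-1)\ge0 .
\]
The function $\Theta(\rho)=W_\rho(1^+)$ is continuous, and $\Theta(0)=0$. Let $\rho>0$. By Lemma \ref{lem:lin}(i),
\begin{equation}\label{slope}
-W_\rho'(\xi)=\rho\,(1-\Theta(\rho)+o(1))K(\xi-1)\qquad\text{as }\xi\downarrow1 .
\end{equation}

\smallskip\noindent\# {\bf The profile $W_\rho$ is nonincreasing.} Suppose that $\sup W_\rho>1$. The supremum is not attained in $(1,\infty)$, where we would have $W_\rho'=0$ and $\D_0[W_\rho]<0$. So it equals $\Theta(\rho)$. But then $W_\rho$ increases to the right of $1$ by \eqref{slope}, which is absurd. Thus $W_\rho\le1$. Lemma \ref{lem:lin}(iii), applied to $1-W_\rho$, gives $\Theta(\rho)<1$. In particular $W_\rho'(1^+)=-\infty$.

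Now suppose that $S=\sup_{\xi\le\eta}[W_\rho(\eta)-W_\rho(\xi)]$ is positive. By what precedes, it is attained at some $1<\xi<\eta$. Both derivatives vanish there, so $\D_0[W_\rho](\xi)=\D_0[W_\rho](\eta)=0$. This contradicts
\[
\D_0[W_\rho](\eta)-\D_0[W_\rho](\xi)=\int_\R[W_\rho(\eta+y)-W_\rho(\xi+y)-S]J_0(y)\dd y<0 .
\]

\smallskip\noindent\# {\bf The function $\Theta$ increases from $0$ to $1$.} For $\rho'>\rho>0$,
\[
\LL_{\rho'}(W_{\rho'}-W_\rho)=-(\rho'/\rho-1)\,\xi W_\rho'
\]
is nonnegative and not identically zero. Lemma \ref{lem:lin} gives $\Theta(\rho')>\Theta(\rho)$.

For $\mu\in(0,\alpha)$, scaling gives $\D_0[\xi_+^\mu]=-c_\mu\xi^{\mu-\alpha}$ on $(0,\infty)$, and $c_\mu\to a/\alpha$ as $\mu\to0$. Fix $\mu$ with $c_\mu>0$. If $1-\Theta(\rho)>\eps$, the function $1-W_\rho-\eps\xi_+^\mu$ attains a positive global maximum at some $\xi\in(1,\eps^{-1/\mu})$. At that point $\LL_\rho[\xi_+^\mu]\le0$, that is, $\rho c_\mu\le\mu\xi^\alpha$. This bounds $\rho$ in terms of $\eps$. Hence $\Theta(\rho)\to1$ as $\rho\to\infty$.

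\smallskip
So exactly one $\rho$ satisfies $\Theta(\rho)=\theta$, and \eqref{Wexp} follows from \eqref{slope}. The function $-\xi W'$ belongs to $\mathcal F$, is nonnegative and is not identically zero. Since $0<\beta<1$, Lemma \ref{lem:lin} gives the statements on $\chi$.
\end{proof}

\subsection{Construction of the outer pairs}

By Lemma \ref{lem:lin}, there is $\Psi\in\one_{(-\infty,1]}+\mathcal E$ with
\[
(\LL_\rho-\alpha\beta)\Psi=(\xi-1)^{-\alpha}\ \text{ on }(1,\infty),\qquad\Psi\ge0,\qquad\Psi(1^+)>0 .
\]
Fix $d>0$ so small that $A=A_*\mp2d\,\Psi(1^+)/\chi(1^+)$ is positive. Set
\[
\varphi=A\chi\pm d\,\Psi,\qquad
Y(t)=c_*\Big[t\Big(1-\frac{A\delta(t)}{1-\beta}\Big)\Big]^{\frac1\alpha},\qquad
\widetilde P(t,x)=(W+\delta(t)\varphi)\Big(\frac x{Y(t)}\Big),
\]
and let $P(t,\cdot)=\varpi*\widetilde P(t,\cdot)$.

\begin{proposition}\label{prop:outersub}
$(Y,P)$ is an outer pair of sign $\pm$.
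\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:outersub}}]
Property (P1) is clear. Since $\rho c_*^\alpha=\alpha$ and $t\delta'/\delta\to-\beta$, we have $Y'\sim V$ and
\begin{equation}\label{Yrel}
\rho Y^{\alpha-1}Y'=1-A\delta+o(\delta),\qquad\rho Y^\alpha\delta'=-\alpha\beta\delta+o(\delta).
\end{equation}
The definition of $\mathcal E$ gives $|\partial_x\widetilde P|\le Cz^{-\alpha}x^{\alpha-1}$ for $z>0$. Consequently
\begin{equation}\label{derP2}
|\partial_xP|+|\partial_{xx}P|\le Cz^{-\alpha}x^{\alpha-1}\le CV^{-1}z^{-\alpha}\qquad\text{for }z>2 .
\end{equation}

\smallskip\noindent\# {\bf Proof of (P3).} By \eqref{Yrel}, $\rho(1-\theta)\frac a\alpha(\ell/Y)^{1-\alpha}\sim\delta$. At $z=\ell\zeta$, \eqref{Wexp} therefore gives
\[
\frac{P-\theta}\delta\to\varphi(1^+)-\frac{\zeta^{1-\alpha}}{1-\alpha}=\mp d\,\Psi(1^+)-\Gamma(\zeta).
\]
Together with \eqref{derP2} and \eqref{rel}, this is (P3) with $m=d\,\Psi(1^+)$.

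\smallskip\noindent\# {\bf Proof of (P2).} We have $P\le\theta+O(\delta)$ for $z\ge\ell$. For the sign $+$, we have $P\ge0$, and we choose $\xi_0>1$ with $\varphi\le\varphi(1^+)+m/2$ on $(1,\xi_0]$. The monotonicity of $W$ and the computation above give $\widetilde P\le\theta-m\delta/4$ when $z\ge\ell-1$ and $x\le\xi_0Y$. For $x\ge\xi_0Y$ we have $\widetilde P\le W(\xi_0)+O(\delta)<\theta$. So $P<\theta$ for $z\ge\ell$.

Let $\xi=x/Y>1$. The functions $\varphi$, $\xi\varphi'$ and $\xi W'$ are $O((\xi-1)^{-\alpha})$. By \eqref{Yrel} and the equations for $W$, $\chi$ and $\Psi$,
\begin{align*}
\rho Y^\alpha\big(\partial_t\widetilde P-\D_0[\widetilde P]\big)
&=\delta\big[(\LL_\rho-\alpha\beta)\varphi+A\xi W'\big]+o(\delta)(\xi-1)^{-\alpha}\\
&=(\pm d+o(1))\,\delta\,(\xi-1)^{-\alpha}.
\end{align*}
After convolution, $\pm(\partial_tP-\D_0[P])\ge\frac d{2\rho}\delta z^{-\alpha}$ for $z\ge\ell$. Splitting the integral at $y=z/2$ and using \eqref{derP2} and Hypothesis \ref{hacc}, we get
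\begin{align*}
|(\D-\D_0)[P]|&\le Cz^{-\alpha}x^{\alpha-1}(1+z^{1-2\alpha})\ln z+Cz^{-2\alpha}\\
&\le Cz^{-\alpha}\big[(x^{\alpha-1}+x^{-\alpha})\ln x+\ell^{-\alpha}\big].
\end{align*}
The last bracket is $o(\delta)$, because $x\ge Y\ge C^{-1}t^{1/\alpha}$, $\delta\ge C^{-1}t^{\alpha-1}$ and $\ell^{-\alpha}=O(\delta/\tau)$. This proves (P2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sub}}]
Denote the two pairs by $(Y^\pm,P^\pm)$. We have $\ell/Y^\pm=O(\delta^{1/(1-\alpha)})=o(\delta)$. Bounded shifts in time and space change $Y^\pm$ by a relative amount $O(1/t)=o(\delta)$. Since $P^+<\theta$ for $z\ge\ell$, Proposition \ref{prop:glue} gives
\[
Y^-(t)(1-o(\delta))\le X_\lambda(t)\le Y^+(t)(1+o(\delta))\qquad\text{for }\lambda\in[\theta,1).
\]
Letting $d\to0$ proves the first statement.

It follows that $X_\theta/Y^\pm=1+O(d\,\delta)$. On compact subsets of $(1,\infty)$ the functions $W$, $\chi$ and $\Psi$ are Lipschitz. So both bounds of Proposition \ref{prop:glue} for $u(t,\xi X_\theta(t))$ equal $W(\xi)+A_*\delta\chi(\xi)+O(d\,\delta)$ for large $t$. Letting $d\to0$ proves the second statement.
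\end{proof}

\section{The case of a finite first moment}\label{sec:fin}

In this section we assume \eqref{hfin} instead of Hypothesis \ref{hacc}. We use the notation
\[
e=-U'\ge0,\qquad Q(x)=\int_0^\infty(y-|x|)_+J(y)\dd y,\qquad\|g\|_*=\sum_{i\in\mathbb Z}\sup_{[i,i+1]}|g| .
\]
On $(0,\infty)$ we have $Q'=-\Jb$ and $\Sigma(T)=\int_0^TQ$, so $\Sigma$ is concave and nondecreasing. Translation, or convolution with a probability measure, multiplies $\|\cdot\|_*$ by at most $2$. We write $\CC_0$ for the continuous functions that vanish at $\pm\infty$.

Fix $R_0\ge1$ and $\eta_0>0$ such that
\begin{equation}\label{R0}
\sup_{z\le-R_0}f'(U(z))<0,\qquad f'(v)\le0\quad\text{if }|z|\ge R_0\text{ and }|v-U(z)|\le\eta_0 .
\end{equation}

\subsection{Estimates on the process and on the travelling wave}

\begin{lemma}\label{lem:occ}
There is a constant $C$ with the following properties.
\begin{enumerate}[label=(\roman*)]
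\item For every Lipschitz curve $X$ with $X'\ge c/2$ and every measurable $g\ge0$,
\[
\int_0^\infty\E\,g(X(t)+Z_t)\dd t\le C\|g\|_* .
\]
\item For every $T>0$, $\displaystyle\int_0^T\PP(|Z_t|>ct/2)\dd t\le C(1+\Sigma(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:occ}}]
By the strong law of large numbers, there is $T_0$ such that $Z_t+ct/2>1$ for all $t\ge T_0$ with probability at least $\frac12$. Suppose that $X(t)+Z_t$ lies in $[i,i+1]$ at a stopping time. With conditional probability at least $\frac12$, it never visits this interval after a further time $T_0$. The expected time spent in $[i,i+1]$ is thus at most $2T_0$, which proves (i).

Let $M_n(t)=\int_{|y|\le t}y^nJ$. Remove the jumps larger than $t$, and apply Markov's inequality to the fourth moment of what remains. This gives
\[
\PP(|Z_t|>ct/2)\le2t\Jb(t)+Ct^{-3}M_4(t)+Ct^{-2}M_2(t)^2 .
\]
By Fubini's theorem,
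\begin{gather*}
\int_0^Tt\Jb(t)\dd t\le\Sigma(T),\qquad\int_0^T\frac{M_4(t)}{t^3}\dd t\le M_2(T),\\
\int_1^T\frac{M_2(t)^2}{t^2}\dd t\le M_2(T)\int_\R\min\{|y|,y^2\}J(y)\dd y .
\end{gather*}
Since $M_2(T)\le4\Sigma(T)$, this proves (ii).
\end{proof}

\begin{lemma}\label{lem:tail}
As $T\to\infty$, $\displaystyle\int_0^T|cU-Q|=o(\Sigma(T))+O(1)$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:tail}}]
For $y>0$,
\[
\int_x^\infty[U(x'+y)+U(x'-y)-2U(x')]\dd x'=\int_\R(y-|x-\eta|)_+\,e(\eta)\dd\eta .
\]
On $(0,\infty)$ we have $-cU'=\D[U]$. We mollify this equation, integrate it over $(x,\infty)$ with the identity above, and remove the mollification. This gives $cU=Q*e$ almost everywhere on $(0,\infty)$. As $\int e=1$,
\[
\int_0^T|cU-Q|\le\int_\R e(\eta)\int_0^T|Q(x-\eta)-Q(x)|\dd x\dd\eta .
\]
The inner integral is at most $3\Sigma(T)$. For fixed $\eta$ it is bounded in $T$, because $Q$ is locally integrable and decreases on $(0,\infty)$. If $\Sigma$ is bounded we are done. Otherwise we divide by $\Sigma(T)$ and use dominated convergence.
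\end{proof}

\subsection{Definition and properties of the corrector}

Write $\MM\phi=c\phi'+\D[\phi]+f'(U)\phi$.

\begin{proposition}\label{prop:corr}
We have $e>0$ and $\|e\|_*<\infty$. Problem \eqref{eqphi} has a continuous solution for exactly one $\kappa$, and $\kappa>0$. For every $\eps>0$ there is a smooth function $\phi_\eps$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, such that
\[
\|\MM\phi_\eps-\kappa e\|_*\le\eps .
\]
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:corr}}]
\# {\bf The resolvent.} Fix $\mu>\|f'\|_\infty$. Let $\Xi$ be the value of $ct+Z_t$ at an independent exponential time of rate $\mu$, and let $\RR g=\E g(\cdot+\Xi)$. For bounded functions, the equation $\mu\psi-c\psi'-\D[\psi]=\mu g$ is equivalent to $\psi=\RR g$, as one sees by mollification. The variable $\Xi$ has mean $c/\mu>0$. Its law charges every interval, since $J$ is a nonzero even density. Its characteristic function is
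\[
\frac\mu{\mu-ic\xi+\Upsilon(\xi)},\qquad\Upsilon(\xi)=\int_\R(1-\cos\xi y)J(y)\dd y\ge0 .
\]
By \eqref{hfin}, $|\Upsilon'(\xi)|\le C(1+|\xi|)$, so this function belongs to $H^1(\R)$. Thus $\Xi$ has a density $\mathsf r$ with $(1+|x|)\mathsf r\in L^2$. The Cauchy--Schwarz inequality gives $\sum_i\|\mathsf r\|_{L^2(i,i+1)}<\infty$, and hence $\|\mathsf r*\mathsf r\|_*<\infty$.

Let $m=1+f'(U)/\mu>0$. Differentiating $U=\RR(U+f(U)/\mu)$ gives $e=\RR(me)$. Therefore $e\le C\RR^2e$, and $\|e\|_*\le C\|\mathsf r*\mathsf r\|_*\|e\|_{L^1}<\infty$. The same identity shows that $e>0$.

\smallskip\noindent\# {\bf Reduction to a compact interval.} Let $\mathcal K=[-R_0,R_0]$, $m_1=m\one_{\mathcal K}$ and $m_0=m-m_1$. Then $m_0=1$ to the right of $\mathcal K$, and $m_0\le\bar m$ to its left for some $\bar m<1$. Define
\[
G=\sum_{n\ge0}(\RR m_0)^n\RR,\qquad h=\lim_{n\to\infty}(\RR m_0)^n1,
\]
where $m_0$ acts by multiplication. The limit is decreasing. By Lemma \ref{lem:occ}(i),
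\[
|Gg|\le\sum_{n\ge1}\RR^n|g|=\mu\int_0^\infty\E|g|(\cdot+ct+Z_t)\dd t\le C\|g\|_* .
\]
Moreover
\begin{equation}\label{Gh}
Gg=\RR(m_0Gg+g),\qquad h=\RR(m_0h).
\end{equation}
As $\RR$ is convolution with an integrable function, $h$ is continuous and the functions $Gg$ with $\|g\|_*\le1$ are equicontinuous.

The random walk with steps distributed as $\Xi$ drifts to $+\infty$. Started far to the right, it avoids any given left half-line with probability close to $1$. Thus $h(+\infty)=1$, and $Gg(+\infty)=0$ for compactly supported $g$. By density, the latter holds whenever $\|g\|_*<\infty$. Taking upper limits of absolute values at $-\infty$ in \eqref{Gh}, and using $\bar m<1$, we get $h(-\infty)=Gg(-\infty)=0$. Also $h>0$ by \eqref{Gh}.

If $\psi\in\CC_0$ and $\psi=\RR(m_0\psi)$, then $|\psi|\le\RR^n|\psi|\to0$. So $Gg$ is the only solution in $\CC_0$ of the first equation in \eqref{Gh}. Set $\mathcal T\psi=G(m_1\psi)$, which depends only on $\psi|_{\mathcal K}$. It follows that $e=\mathcal Te$. Since \eqref{eqphi} reads $\phi=\RR(m\phi-\kappa e/\mu)$ with $\phi-h\in\CC_0$, it is equivalent to
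\begin{equation}\label{fred}
\phi-\mathcal T\phi=h-\frac\kappa\mu Ge .
\end{equation}

On $\CC(\mathcal K)$, the operator $\mathcal T$ is compact, maps nonzero nonnegative functions to positive ones, and fixes the positive function $e$. By the Krein--Rutman theorem \cite[Theorem 19.3]{Deimling}, the eigenvalue $1$ is simple, and the range of $1-\mathcal T$ is the kernel of a nonzero positive linear form $\Pi$. Thus \eqref{fred} is solvable if and only if
\[
\kappa=\mu\,\frac{\Pi(h)}{\Pi(Ge)}>0 .
\]

\smallskip\noindent\# {\bf Approximation.} Let $\phi$ be a solution and $\phi^l=|\phi|\one_{(-\infty,-R_0)}$. Then $\phi^l\le\bar m\RR\phi^l+g$, where
\[
g=C\one_{(-\infty,-R_0)}\RR\one_{[-R_0,\infty)}+C\RR e .
\]
We have $\|g\|_*<\infty$ because $\E|\Xi|<\infty$. Iterating gives $\|\phi^l\|_*<\infty$.

Let $\phi_1=\varpi_\eta*\phi$, where $\varpi_\eta=\eta^{-1}\varpi(\cdot/\eta)$. Then
\[
\MM\phi_1-\kappa e=f'(U)\phi_1-\varpi_\eta*(f'(U)\phi)+\kappa(\varpi_\eta*e-e).
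\]
Mollification converges in $\|\cdot\|_*$ for continuous functions of finite norm, and $f'(U)=0$ on $[0,\infty)$. So we can fix $\eta$ such that $\|\MM\phi_1-\kappa e\|_*\le\eps/2$.

Let $\phi_0$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and put $\psi=\phi_1-\phi_0$. Then $\psi,\psi'\in\CC_0$, and $\|\MM\psi\|_*<\infty$ by \eqref{hfin}. Let $\omega_n=\omega(\cdot/n)$, where $\omega\in\CC_c^\infty(\R)$ equals $1$ on $[-1,1]$. We have
\[
\MM(\omega_n\psi)-\MM\psi=(\omega_n-1)\MM\psi+c\,\omega_n'\psi+P.V.\int_\R[\omega_n(\cdot+y)-\omega_n]\psi(\cdot+y)J(y)\dd y .
\]
The first term tends to $0$ in $\|\cdot\|_*$. The norms $\|\omega_n'\|_*$ and $\|\omega_n''\|_*$ are bounded. So the second term, and the part $|y|\le1$ of the integral, have norm at most $C\sup_{|z|\ge n-2}(|\psi|+|\psi'|)$, which tends to $0$. For $|y|>1$, the norm of $[\omega_n(\cdot+y)-\omega_n]\psi(\cdot+y)$ is at most $C|y|$, and it tends to $0$ for fixed $y$. By dominated convergence, $\phi_\eps=\phi_0+\omega_n\psi$ has the required properties for large $n$.
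\end{proof}

\subsection{Construction of sub- and supersolutions}

Fix a small $\eps>0$. Constants written $C_\eps$ may depend on $\eps$, and constants written $C$ do not. On $[2,\infty)$ let $q=c^{-1}\varpi*Q$, which is smooth and convex and decreases to $0$. For large $X$, define
\[
w_X(x)=U(x-X)-q(x)\phi_\eps(x-X),\qquad E_X=(c-\kappa q(X))\,\partial_Xw_X-\D[w_X]-f(w_X).
\]
Choose $R\ge R_0$ such that $\phi_\eps'$ is supported in $[-R,R]$, and put $j(X)=\Jb(X-R-1)$. By \eqref{hfin}, $j$ is integrable at $+\infty$.

\begin{proposition}\label{prop:res}
There is a function $g_\eps$ with $\|g_\eps\|_*<\infty$ such that, for all large $X$,
\begin{gather}
|w_X-U(\cdot-X)|\le\eps,\qquad\partial_Xw_X\ge\tfrac12e(\cdot-X),\label{res1}\\
\|E_X\|_*\le3\eps\,q(X)+C_\eps j(X),\qquad|E_X|\le q(X)g_\eps(\cdot-X)+C_\eps j(X).\label{res2}
\end{gather}
The map $X\mapsto E_X$ is continuous with values in $\CC_0$.
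\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:res}}]
Below, $U$, $e$ and $\phi_\eps$ are evaluated at $z=x-X$. We have $\partial_Xw_X=e+q\phi_\eps'$. Since $e>0$, $q(+\infty)=0$ and $\phi_\eps'$ has compact support, \eqref{res1} follows.

Let $q_0=q(X)$ and $F=(q-q_0)\phi_\eps$. By \eqref{TW},
\begin{align*}
E_X={}&q_0(\MM\phi_\eps-\kappa e)+\D[F]\\
&+\big[c(q-q_0)-\kappa q_0q\big]\phi_\eps'+\big[f(U)-f(U-q\phi_\eps)-q_0f'(U)\phi_\eps\big].
\end{align*}
This formula gives the continuity statement. The terms on its second line vanish for $|z|\ge R$. For $x\ge X-R$ we have $|q'|\le j(X)/c$. As $f\in\CC^1$, these terms are bounded by $o(q_0)+C_\eps j(X)$ as $X\to\infty$.

Since $|q'|$ is nonincreasing and $q''=c^{-1}\varpi*J$,
\[
\|F'\|_*\le C_\eps(q_0+j(X)),\qquad\|F'\|_\infty+\|F''\|_*\le C_\eps j(X).
\]
Thus $\|\D[F]\|_\infty\le C_\eps j(X)$. For any $y_0>0$ we also have
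\[
\|\D[F]\|_*\le C\|F''\|_*\int_0^{y_0}y^2J+C\|F'\|_*\int_{y_0}^\infty yJ .
\]
Taking $y_0$ large, depending on $\eps$, gives $\|\D[F]\|_*\le\eps q_0+C_\eps j(X)$. This proves \eqref{res2}, with $g_\eps=|\MM\phi_\eps-\kappa e|+\one_{[-R,R]}$.
\end{proof}

Let $X_0\ge R_0$ be large, depending on $\eps$. Choose $x_2\ge X_0+R$ such that $|w_{X_0}|\le2\eps$ on $[x_2,\infty)$. Let $v_0$ be a continuous function with
\[
v_0=2\eps\ \text{ on }(-\infty,x_2],\qquad|w_{X_0}|\le v_0\le2\eps\ \text{ on }[x_2,x_2+1],\qquad v_0=|w_{X_0}|\ \text{ on }[x_2+1,\infty).
\]
Let $\mathcal X$ be the set of Lipschitz curves on $[0,\infty)$ with $X(0)=X_0$ and $c/2\le X'\le2c$. To each $X\in\mathcal X$ we associate
\[
v(t,\cdot)=S_tv_0+\int_0^tS_{t-r}|E_{X(r)}|\dd r,\qquad\bar v(t)=\max_{|z|\le R_0}v(t,X(t)+z).
\]

\begin{proposition}\label{prop:v}
If $X_0$ is large enough, then for every $X\in\mathcal X$ and $T>0$,
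\[
0\le v\le3\eps,\qquad\int_0^T\bar v(t)\dd t\le C\eps\,\Sigma(cT)+C_\eps .
\]
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:v}}]
We use the pointwise bound in \eqref{res2}, and Lemma \ref{lem:occ}(i) for the curve $r\mapsto x-X(t-r)$. This gives
\[
v(t,x)\le2\eps+Cq(X_0)\|g_\eps\|_*+C_\eps\int_{X_0}^\infty j\le3\eps
\]
for large $X_0$, which we now fix.

For $g\ge0$, let $g^\sharp=\sup_{|z|\le R_0}g(\cdot+z)$. Then $(S_tg)^\sharp\le S_t(g^\sharp)$ and $\|g^\sharp\|_*\le C\|g\|_*$. By Fubini's theorem, Lemma \ref{lem:occ}(i) and \eqref{res2}, the source term contributes to $\int_0^T\bar v$ at most
\[
C\int_0^T\|E_{X(r)}\|_*\dd r\le C\eps\,\Sigma(cT)+C_\eps .
\]

To treat $v_0$, let $\mathcal I=[0,X_0+R_0+3cT]$. On $[x_2+1,\infty)$ we have $v_0=|U(\cdot-X_0)-q|$, and both functions are bounded and monotone there. Translating or mollifying such a function, or taking its local supremum, changes it by an integrable function. Hence Lemma \ref{lem:tail} gives
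\[
\|v_0\one_{\mathcal I}\|_*\le\int_{\mathcal I}|U-Q/c|+C_\eps\le\eps\,\Sigma(cT)+C_\eps .
\]
Lemma \ref{lem:occ}(i) then bounds the contribution of $v_0\one_{\mathcal I}$. For $t\le T$ and $|z|\le R_0$, the point $X(t)+z+Z_t$ can lie outside $\mathcal I$ only if $|Z_t|>ct/2$. Since $v_0\le2\eps$, Lemma \ref{lem:occ}(ii) bounds the remaining contribution by $C\eps(1+\Sigma(T))$. The result follows from the concavity of $\Sigma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:fin}}]
The statement on $\kappa$ is part of Proposition \ref{prop:corr}. Set $B=2\|f'\|_\infty/\min_{[-R_0,R_0]}e$, which does not depend on $\eps$. We may assume that $q(X_0)\le\eps$. For each sign we look for $X\in\mathcal X$ such that
\begin{equation}\label{law}
X'(t)=c-\kappa q(X(t))\pm B\bar v(t).
\end{equation}
For any $X\in\mathcal X$, the right-hand side is within $C\eps$ of $c$. For small $\eps$, integrating it therefore defines a map from $\mathcal X$ to itself. In the topology of locally uniform convergence, this map is continuous and $\mathcal X$ is convex and compact. The Schauder--Tychonoff theorem provides a solution $X=X^\pm$ of \eqref{law}.

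Define $w^\pm(t,x)=w_{X(t)}(x)\pm v(t,x)$. Since $\partial_tv-\D[v]=|E_X|$, we have
\[
\pm\big(\partial_tw^\pm-\D[w^\pm]-f(w^\pm)\big)=\big(|E_X|\pm E_X\big)+B\bar v\,\partial_Xw_X-f'(\widetilde w)\,v,
\]
where $\widetilde w$ lies between $w_X$ and $w^\pm$. In particular $|\widetilde w-U(x-X)|\le4\eps\le\eta_0$ for small $\eps$. The first two terms are nonnegative. If $|x-X|\ge R_0$, then $f'(\widetilde w)\le0$ by \eqref{R0}. If $|x-X|\le R_0$, then $B\bar v\,\partial_Xw_X\ge\|f'\|_\infty v$ by \eqref{res1}. So $w^+$ is a supersolution and $w^-$ is a subsolution.

At $t=0$, the function $w^+$ is nonnegative and tends to $1+2\eps$ at $-\infty$. The function $w^-$ is at most $1-\eps$, and is nonpositive on $[x_2,\infty)$. So Lemma \ref{lem:comp} applies. Since $|w^\pm-U(\cdot-X^\pm)|\le4\eps$, we obtain, if $4\eps<\min\{\lambda,1-\lambda\}$ and $t$ is large,
\[
X^-(t)-C_\eps\le X_\lambda(t)\le X^+(t)+C_\eps .
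\]
Finally, $|(X^\pm)'-c|\le C\eps$. A change of variable and the concavity of $\Sigma$ give
\[
\left|\int_0^tq(X^\pm(r))\dd r-\frac{\Sigma(ct)}{c^2}\right|\le C\eps\,\Sigma(ct)+C_\eps .
\]
Integrating \eqref{law} and using Proposition \ref{prop:v}, we arrive at
\[
\Big|X_\lambda(t)-ct+\frac\kappa{c^2}\Sigma(ct)\Big|\le C\eps\,\Sigma(ct)+C_\eps .
\]
As $\eps$ is arbitrary, the expansion follows. The last assertion holds because $\kappa>0$ and $\Sigma(+\infty)=\frac14\int_\R y^2J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} \'E. Bouin and J. Coville. Travelling waves in nonlocal reaction-dispersion equations with diffuse L\'evy measures. arXiv:2503.20381.

\bibitem{BCL} \'E. Bouin, J. Coville and G. Legendre. Acceleration in integro-differential combustion equations. arXiv:2105.09946.

\bibitem{BCZ} \'E. Bouin, J. Coville and X. Zhang. Propagation rates in integro-differential equations of ignition type. arXiv preprint, August 2026.

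\bibitem{Bramson} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.}, 44, 1983.

\bibitem{CDN} H. Chen, Y. Du and W. Ni. Precise propagation rates of the fractional Fisher-KPP equation with free boundaries. arXiv:2610.12838.

\bibitem{CGZ} J. Coville, C. Gui and M. Zhao. Propagation acceleration in reaction diffusion equations with anomalous diffusions. \emph{Nonlinearity}, 34, 2021.

\bibitem{Deimling} K. Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{dTEV} F. del Teso, J. Endal and J. L. V\'azquez. The one-phase fractional Stefan problem. \emph{Math. Models Methods Appl. Sci.}, 31, 2021.

\bibitem{DN2} Y. Du and W. Ni. Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries. \emph{Math. Ann.}, 389, 2024.

\bibitem{DN1} Y. Du and W. Ni. Rate of propagation for the Fisher-KPP equation with nonlocal diffusion and free boundaries. \emph{J. Eur. Math. Soc.}, 27, 2025.

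\bibitem{FM} P. C. Fife and J. B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.}, 65, 1977.

\bibitem{Graham} C. Graham. The Bramson correction for integro-differential Fisher--KPP equations. \emph{Commun. Math. Sci.}, 20, 2022.

\bibitem{GH} C. Gui and T. Huan. Traveling wave solutions to some reaction diffusion equations with fractional Laplacians. \emph{Calc. Var. Partial Differential Equations}, 54, 2015.

\bibitem{Kanel} Ya. I. Kanel'. Stabilization of solutions of the Cauchy problem for equations encountered in combustion theory. \emph{Mat. Sb.}, 59, 1962.

\bibitem{MRS} A. Mellet, J.-M. Roquejoffre and Y. Sire. Existence and asymptotics of fronts in non local combustion models. \emph{Commun. Math. Sci.}, 12, 2014.

\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s. Optimal estimates on the propagation of reactions with fractional diffusion. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

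\end{thebibliography}

\end{document}
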